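# Equitable partitions of Hamming graphs over arbitrary alphabets: the divisibility conditions are asymptotically sufficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every alphabet size $q$ and every fixed density, we prove that the two obvious divisibility conditions for an equitable 2-partition of a $q$-ary Hamming graph are sufficient, with finitely many exceptions. As a consequence, over every alphabet, the sphere-packing and Lloyd conditions are sufficient for multifold 1-perfect codes of fixed density and large length. Such results were previously known only when $q$ is a prime power. We also give a new necessary condition for perfect 2-error-correcting codes. It shows that no nontrivial one exists when $q$ has exactly two prime divisors.

## 1. Introduction

The Hamming graph $H(n,q)$ has eigenvalues $\lambda_d=n(q-1)-qd$ for $0\le d\le n$. Let $U_d$ be the corresponding eigenspaces. If the alphabet is an abelian group, $U_d$ is spanned by the characters that are nontrivial in exactly $d$ coordinates.

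A partition $(C_1,\dots,C_k)$ of the vertices is *equitable* if every vertex of $C_i$ has the same number $S_{ij}$ of neighbours in $C_j$. Put $\pi_j=|C_j|/q^n$. We say that a partition has *degree* $d\ge1$ if $1_{C_j}-\pi_j\in U_d$ for all $j$. Equivalently, it is equitable with
$$S_{ij}=\lambda_d\delta_{ij}+qd\,\pi_j .$$
Merging cells and adding dummy coordinates preserve the degree. Every equitable 2-partition has a degree: if $b=S_{12}$ and $c=S_{21}$, then $b+c=qd$ and $\pi_1=c/(b+c)$. Such a partition is called a *$(b,c)$-colouring*. Its cells are the completely regular codes of covering radius 1.

Let $N$ be the least common denominator of the $\pi_j$. Since $|C_j|$ and $S_{ij}$ are integers,
$$N\text{ divides a power of }q,\qquad\text{and}\qquad N\mid qd. \tag{1}$$
The basic existence problem is to decide when (1) is sufficient.

### Previous results

**Small degree.** Meyerowitz [13] classified the 2-partitions of degree 1. Mogilnykh and Valyuzhenich [15] reduced degree 2 to $H(3,q)$, and Mogilnykh, Taranenko and Vorob'ev [14] then determined all parameters of degree 2.

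**Prime-power alphabets.** Fon-Der-Flaass [7] determined which pairs $(b,c)$ occur for $q=2$. Bespalov, Krotov, Matiushev, Taranenko and Vorob'ev [4, §5] posed the problem for general $q$ and solved it for prime $q$. Further prime-power cases are treated in [3, 4, 11].

A *$\mu$-fold 1-perfect code* is a set that meets every ball of radius 1 in exactly $\mu$ points. Krotov [10] proved that, for prime-power $q$, the sphere-packing and Lloyd conditions are sufficient for such a code to exist.

**Other alphabets.** Here only special families were known: multifold MDS codes, lifts from prime-power divisors of $q$, and the splitting constructions and their variants [4, 14]. For $q=6$, for example, I know of no earlier equitable 2-partition whose density has denominator divisible by 36.

### New results

**Theorem 1.** *Let $q\ge2$, and let $N\ge 2$ divide a power of $q$. There are $d_0$ and $\varepsilon>0$, depending only on $q$ and $N$, with the following property. If*
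$$d\ge d_0,\qquad N\mid qd,\qquad n\ge(1-\varepsilon)\frac{qd}{q-1},$$
*then $H(n,q)$ has a partition of degree $d$ into $N$ cells of equal size.*

For prime powers this follows from known constructions (Section 2). The new content is the case of all other $q$. By merging cells, conditions (1) are sufficient for every fixed vector of densities once $d$ is large.

**Corollary 2.** *Fix $q\ge 2$ and coprime positive integers $b',c'$. For all sufficiently large $g$, a $(gb',gc')$-colouring of some $H(n,q)$ exists if and only if $q\mid g(b'+c')$ and $b'+c'$ divides a power of $q$.*

*Proof.* Necessity is clear from (1) and $b+c=qd$. For sufficiency, take $N=b'+c'$ and $qd=gN$, and merge the cells into two groups of sizes $c'$ and $b'$. ∎

**Corollary 3.** *Fix $q\ge2$ and a rational $\rho\in(0,1)$. For all sufficiently large $n$, the graph $H(n,q)$ has a multifold 1-perfect code of density $\rho$ if and only if $n\equiv1\pmod q$ and both $\rho q^n$ and $\mu=\rho(1+n(q-1))$ are integers.*

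*Proof.* A set $C$ of density $\rho$ is such a code exactly when $1_C-\rho$ has eigenvalue $-1$. This means that $(C,\overline C)$ has degree $d$ with $qd=1+n(q-1)$. Apply (1) and Theorem 1. ∎

For example, $H(n,6)$ has a $\frac{5n+1}{36}$-fold perfect code of size $6^{n-2}$ for every large $n\equiv7\pmod{36}$. The first member of this series, $n=7$, does not exist [8].

**Corollary 4.** *If $N\ge2$ divides a power of $q$ and $n$ is large, then the $q$-ary words of length $n$ can be partitioned into $N$ orthogonal arrays of equal size and of strength at least $(1-1/q)n$.*

*Proof.* A cell of a partition of degree $d$ is an orthogonal array of strength $d-1$. Take the least multiple $d$ of $N$ with $d-1\ge(1-1/q)n$. ∎

By the Bierbrauer–Friedman bound [5], the strength is less than $\frac N{N-1}(1-1/q)n$. So $1-1/q$ is the best constant valid for all $N$.

Our second theorem concerns ordinary perfect codes. Perfect $e$-error-correcting codes are classified over all alphabets for $e\ge3$. The case $e=2$ has been open since the 1970s for non-prime-power $q$.

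When $q$ has two prime divisors, nonexistence was known for $q=2^\alpha3^\beta$ [1], for certain congruence families due to Reuvers, and for many small $q$ (see [2]). Recently Bennett [2] used Diophantine approximation and computation to exclude $q=2^\alpha p^\beta$ for $\alpha\le20$ and for sufficiently large $\alpha$. We settle the two-prime case completely, by an elementary argument.

**Theorem 5.** *Suppose that $H(n,q)$, with $n\ge3$, has a perfect 2-error-correcting code. Then the difference of the two zeros of its Lloyd polynomial divides a power of $q$. Moreover, $q$ does not have exactly two distinct prime divisors.*

### Outline

To prove Theorem 1 we colour a finite module and pull the colouring back along a linear map. We arrange that most characters of the module pull back to the same degree. The difficulty is that the denominator $N$ forces other characters to appear as well.

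Section 4 builds an integer-valued solution in which these other characters have the correct degree and tiny coefficients. Section 5 rounds this solution to a colouring. Section 6 adjusts the degree to reach every residue class allowed by (1). The idea of starting from a signed integer solution comes from design theory [16].

Throughout, $[E]$ equals 1 if the statement $E$ holds and 0 otherwise.

## 2. Reduction to a greatest common divisor

Fix $q$ and $N$ as in Theorem 1, and put $d_*=N/\gcd(N,q)$. Thus $N\mid qd$ if and only if $d_*\mid d$.

Let $\mathcal D$ be the set of $d$ such that some $H(n,q)$ with $n(q-1)<qd$ has a partition of degree $d$ into $N$ equal cells.

**Lemma 6.** *Theorem 1 holds if $\mathcal D$ is nonempty and $\gcd\mathcal D$ divides $d_*$.*

*Proof.* A map $f:H(n,q)\to\mathbb Z_N$ gives a partition of degree $d$ into equal cells exactly when $\omega^f\in U_d$ for every $N$-th root of unity $\omega\ne1$. If $f_1$ and $f_2$ are such maps, then so is $(x,y)\mapsto f_1(x)+f_2(y)$. Both the lengths and the degrees add.

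Choose finitely many $d_i\in\mathcal D$ whose gcd is $\gcd\mathcal D$. For some $\varepsilon>0$, their lengths satisfy $n_i\le(1-\varepsilon)qd_i/(q-1)$. Every large multiple of $d_*$ is a nonnegative integer combination of the $d_i$. Take the corresponding sum of maps and add dummy coordinates. ∎

**The prime-power case.** Let $q$ be a prime power. If $N\mid q$, then $1\in\mathcal D$. Otherwise $q\mid N$, and we use two standard constructions (compare [4, 10]).

First, choose $k$ with $N\mid q^k$. Merging the cosets of the Hamming code of length $(q^k-1)/(q-1)$ shows that $q^{k-1}\in\mathcal D$.

Second, take the alphabet to be an additive subgroup of order $q$ in $\mathbb F_N$. Colour a word $(x_\alpha)_{\alpha\in\mathbb F_N^*}$ by $\sum_\alpha\alpha x_\alpha$. Each nontrivial additive character of $\mathbb F_N$ pulls back to a character that is nontrivial in exactly $N-N/q$ of the $N-1$ coordinates. Hence $(q-1)N/q\in\mathcal D$.

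It follows that $\gcd\mathcal D$ divides $N/q=d_*$.

**In Sections 3–6 we assume that $q$ has $r\ge2$ distinct prime divisors.**

## 3. Templates

Let $\mathcal P$ be the set of primes dividing $q$. Write $q_p$ and $N_p$ for the $p$-parts of $q$ and $N$. Take the alphabet to be the ring
$$R=\prod_{p\in\mathcal P}\mathbb F_{q_p}.$$
Fix nontrivial additive characters $\psi_p$ of the factors, and put $\psi(a)=\prod_p\psi_p(a_p)$.

A *template* is an $R$-module $G=\prod_i\mathbb F_{q_{p(i)}}$. Here $i$ runs over a finite set of *variables*, and each variable has a *type* $p(i)\in\mathcal P$. Let $e_i$ denote the unit vectors. For $\xi,h\in G$, define $\langle\xi,h\rangle\in R$ by
$$\langle\xi,h\rangle_p=\sum_{i:\,p(i)=p}\xi_ih_i .$$
The characters of $G$ are $\chi_\xi(x)=\psi(\langle\xi,x\rangle)$. For a function $F$ on $G$, let $\operatorname{spec}F$ be the set of $\xi$ such that $\chi_\xi$ occurs in the Fourier expansion of $F$. For $m:G\to\mathbb Z$, put
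$$W_m(\xi)=\sum_{h\in G}m(h)\,[\langle\xi,h\rangle\ne0].$$

**Lemma 7.** *Let $G$ be partitioned into $D_1,\dots,D_N$. Let $m\ge0$ and $n=\sum_hm(h)$. Suppose that $W_m$ equals a constant $d\ge1$ on $\operatorname{spec}(1_{D_j}-1/N)$ for all $j$. Then $H(n,q)$ has a partition of degree $d$ into $N$ equal cells.*

*Proof.* List *columns* $h^1,\dots,h^n\in G$, with each $h$ occurring $m(h)$ times. Define $\Phi:R^n\to G$ by $\Phi(a)=\sum_ka_kh^k$. Then
$$\chi_\xi(\Phi(a))=\prod_k\psi\big(a_k\langle\xi,h^k\rangle\big),$$
so $\chi_\xi\circ\Phi\in U_{W_m(\xi)}$. Hence $1_{\Phi^{-1}(D_j)}-1/N\in U_d$. In particular, each cell $\Phi^{-1}(D_j)$ has density $1/N$. ∎

We will specify the proportions of the columns by a random element $h\in G$. Given such an $h$, call $\xi$ *generic* if the events $\langle\xi,h\rangle_p=0$, for $p\in\mathcal P$, are independent and have probabilities $1/q_p$.

## 4. An integer solution

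For a variable $i$ of type $p$, put
$$z_i(x)=1-q_p[x_i=0]=-\sum_{a\ne0}\psi_p(ax_i).$$
For a set $J$ of variables, put $z_J=\prod_{i\in J}z_i$. This function is integer-valued, and its spectrum consists of the vectors with support exactly $J$.

Let $P$ be a power of $p$, possibly $P=1$. Call a pair of positive integers $(v,w)$ *suitable for $P$* if
$$v+1\text{ is a power of }p,\qquad(1-1/q)v<w\le v,\qquad P\mid q_pw .$$
Suitable pairs exist. Indeed, when $v=p^t-1$ is large, $w$ may be either of the two largest multiples of $P/\gcd(P,q_p)$ not exceeding $v$.

**Lemma 8.** *If $(v,w)$ is suitable for $P$, there is a rational $\gamma$ such that*
$$T=\frac1P+\gamma\sum_{|J|=w}z_J$$
*is integer-valued on $\mathbb F_{q_p}^{\,v}$.*

*Proof.* Let $E_k$ be the $k$-th elementary symmetric polynomial in the indicators $[x_i=0]$. Then
$$\sum_{|J|=w}z_J=\sum_{k=0}^w(-q_p)^k\binom{v-k}{w-k}E_k .$$
Since $v+1$ is a power of $p$, every $\binom vk$ with $0\le k\le v$ is prime to $p$. We also have
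$$\binom vk\binom{v-k}{w-k}=\binom vw\binom wk,\qquad k\binom wk=w\binom{w-1}{k-1}.$$
So for $k\ge1$, the coefficient of $E_k$ has $p$-adic order at least
$$k\operatorname{ord}_pq_p+\operatorname{ord}_pw-\operatorname{ord}_pk\ \ge\ \operatorname{ord}_p(q_pw).$$
Therefore $\sum_Jz_J\equiv\binom vw\pmod P$ at every point. Take $\gamma=u/P$, where $u$ is an integer with $u\binom vw\equiv-1\pmod P$. ∎

The next proposition is the main step.

**Proposition 9.** *Let $p\in\mathcal P$, let $(v,w)$ be suitable for a power $P$ of $p$, and let $\tau>0$. Then there exist a template $G$, a set $I$ of $v$ variables of type $p$, a random $h\in G$ with rational probabilities, and functions $F',F'':G\to\mathbb Q$ with the following properties.*

* *(a) The function $1/P+F'+F''$ is integer-valued, and $|F'|<\tau$ everywhere.*
* *(b) Every $\xi\in\operatorname{spec}F'\cup\operatorname{spec}F''$ has exactly $w$ nonzero entries in $I$ and satisfies $\Pr(\langle\xi,h\rangle=0)=1/q$.*
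* *(c) Every $\xi\in\operatorname{spec}F''$ is generic.*
* *(d) The element $h$ takes each of the values $0$ and $e_i$, for $i\in I$, with positive probability.*

*Proof.* Order the primes as $p_1=p,p_2,\dots,p_r$. Let $Y$ be uniform in $R$, and put
$$Z_1=[Y\ne0],\qquad Z_j=[Y_{p_j}\ne0]\quad(2\le j\le r).$$
Note that $Z_1$ depends on all of $Y$. Consequently
$$\Pr(Z_1=\dots=Z_j=0)=1/q\qquad(1\le j\le r). \tag{2}$$

Let $j<r$. Every possible value $\mathbf z$ of $(Z_1,\dots,Z_j)$ is attained by some $Y$ with $Y_{p_{j+1}}=0$. If $Z_1=0$, take $Y=0$. Otherwise, take any $Y$ attaining $\mathbf z$ and reset $Y_{p_1}=1$ and $Y_{p_{j+1}}=0$. Hence
$$\theta(\mathbf z):=\Pr\big(Z_{j+1}=1\mid(Z_1,\dots,Z_j)=\mathbf z\big)\le1-1/q. \tag{3}$$

We build $G$ and $h$ by repeatedly adding variables, without changing the joint law of the existing entries of $h$. Call a function $g=z_{J_1}\cdots z_{J_j}$ a *$j$-term* if:

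* each $J_k$ is a set of variables of type $p_k$, with $J_1\subseteq I$ and $|J_1|=w$;
* $h$ always has at most one nonzero entry in each $J_k$;
* the *pattern* $\big([h|_{J_1}\ne0],\dots,[h|_{J_j}\ne0]\big)$ has the same law as $(Z_1,\dots,Z_j)$.

Let $\xi$ lie in the spectrum of a $j$-term. For $k\le j$ we have $\langle\xi,h\rangle_{p_k}\ne0$ exactly when $h|_{J_k}\ne0$. The remaining components of $\langle\xi,h\rangle$ vanish. By (2), $\xi$ has the properties stated in (b).

*Start.* Begin with the $v$ variables of $I$. Let $h=e_i$ with probability $(1-1/q)/w$ for each $i\in I$, and let $h=0$ otherwise. The latter has positive probability, by suitability. Each $z_J$ with $J\subseteq I$ and $|J|=w$ is then a 1-term. Lemma 8 gives an integer-valued function $F$ such that $F-1/P$ is a rational combination of 1-terms.

*Rounds $j=1,\dots,r-1$.* In round $j$ we process each summand $cg$ of $F$, with $g$ a $j$-term, exactly once.

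Choose a large power $P'$ of $p_{j+1}$ and a pair $(v',w')$ suitable for it. Add $v'$ new variables of type $p_{j+1}$, and let $T$ be the function of these variables given by Lemma 8.

Extend $h$ as follows. Condition on its old entries, and let $\mathbf z$ be the resulting pattern of $g$. The new entries form each unit vector with probability $\theta(\mathbf z)/w'$, and are all zero otherwise. By (3) and suitability, they are all zero with positive probability. For each set $J$ of $w'$ new variables, the conditional probability that $h|_J\ne0$ is $\theta(\mathbf z)$. So $gz_J$ is a $(j+1)$-term.

Replace $F$ by
$$F-a\,g\,T,\qquad a=\lfloor cP'\rfloor .$$
This function is still integer-valued. The summand $cg$ has been replaced by a combination of $(j+1)$-terms and the *remainder* $(c-a/P')g$. The remainder has sup norm at most $\|g\|_\infty/P'$. This is as small as we wish, because $g$ was fixed before $P'$ was chosen.

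*Round $r$.* For each summand $cg$ with $g$ an $r$-term, add a large number $k$ of new variables of type $p$. Extend $h$ by independent uniform entries. Let $T$ be the indicator that all $k$ new variables vanish. It has mean $1/P'$, where $P'=q_p^k$.

Again replace $F$ by $F-agT$, with $a=\lfloor cP'\rfloor$. The summand $cg$ becomes
$$(c-a/P')\,g\;-\;a\,g\,(T-1/P').$$
The first part is again an arbitrarily small remainder.

Let $\xi$ lie in the spectrum of the second part. It has $w$ nonzero entries in $I$, and it is nonzero on the new variables. So $\langle\xi,h\rangle_p$ is uniform and independent of the old entries of $h$. The indicators $[\langle\xi,h\rangle_{p_j}\ne0]$ for $j\ge2$ depend only on the old entries, and they have the law of $(Z_2,\dots,Z_r)$. Thus $\xi$ is generic. In particular, $\Pr(\langle\xi,h\rangle=0)=1/q$.

*Conclusion.* Let $F''$ be the sum of the second parts from round $r$, and let $F'$ be the sum of all the remainders. Each round processes finitely many summands, all of which are known when the round begins. So we can make the sup norms of the remainders in each round add up to less than $\tau/r$. This proves (a)–(c).

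At every extension, the new entries of $h$ vanish with positive conditional probability. This gives (d). ∎

We now combine the primes. For each $p\in\mathcal P$, choose any pair $(v_p,w_p)$ suitable for $N_p$, regarded as a power of $p$. Choose integers $a_p$ with $\sum_pa_p/N_p=1/N$.

Apply Proposition 9 to each $p$, with $\tau$ small, and call the resulting objects $I_p,F'_p,F''_p$. Let $G$ be the product of the $r$ templates, and let $h$ have the $r$ random elements as independent components. Put $F'=\sum_pa_pF'_p$ and $F''=\sum_pa_pF''_p$. Then the following hold.

* **(T1)** The function $F=1/N+F'+F''$ is integer-valued, and $|F'|<1/N^2$.
* **(T2)** Every $\xi\in\operatorname{spec}F'$ satisfies $\Pr(\langle\xi,h\rangle=0)=1/q$. Every $\xi\in\operatorname{spec}F''$ is generic.
* **(T3)** Every $\xi\in\operatorname{spec}F'\cup\operatorname{spec}F''$ satisfies $\sum_p w_p^{-1}\sum_{i\in I_p}[\xi_i\ne0]=1$.
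* **(T4)** The element $h$ takes each of the values $0$ and $e_i$, for $i\in\bigcup_pI_p$, with positive probability.

For (T2) and (T3), note that each such $\xi$ is supported on just one of the $r$ factors of $G$.

## 5. Rounding to a colouring

We need a classical fact about box tilings (compare [9]). We include its short proof.

**Lemma 10.** *For all $r$ and $L_0$ there is $M_0$ with the following property. Every $r$-dimensional box with integer sides $M_1,\dots,M_r\ge M_0$ can be tiled by integer cubes of side at least $L_0$.*

*Proof.* Fix pairwise coprime integers $L_1,\dots,L_{r+1}\ge L_0$. For $S\subseteq\{1,\dots,r+1\}$, put $L_S=\prod_{i\in S}L_i$. If $|S|\ge2$, the numbers $L_{S\setminus i}$, for $i\in S$, have gcd 1. Choose $M_0$ so that, for every such $S$, each integer at least $M_0$ is a nonnegative integer combination of these numbers.

We show by induction on $k$ that the $r$-dimensional box $M_1\times\dots\times M_k\times L_S\times\dots\times L_S$ can be tiled whenever $|S|=k+1$. For $k=0$ it is a cube.

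For $k\ge1$, cut the $k$-th side into pieces of lengths $L_{S\setminus i}$. Since $L_{S\setminus i}\mid L_S$, each resulting slab splits into boxes $M_1\times\dots\times M_{k-1}\times L_{S\setminus i}\times\dots\times L_{S\setminus i}$. These can be tiled by induction. The case $k=r$ is the lemma. ∎

**Colouring $G\times\mathbb Z_L$.** Choose a positive integer $\Delta$ such that $\Delta F''$ is integer-valued. For $L\ge1$, let $\bar L\in\{0,\dots,\Delta-1\}$ be the residue of $L$ modulo $\Delta$. The function
$$k_L=LF-(L-\bar L)F''=L\,(1/N+F')+\bar L\,F''$$
is integer-valued.

By (T1), we have $0<1/N+F'<1/(N-1)$. Also $\bar LF''$ is bounded independently of $L$. So there is $L_0$ such that $0\le k_L\le L/(N-1)$ for all $L\ge L_0$.

For each $L\ge L_0$, colour $G\times\mathbb Z_L$ as follows. In the fibre over $x\in G$, use each of the colours $1,\dots,N-1$ exactly $k_L(x)$ times, and give the other points colour $N$. Put $\sigma_j=1$ for $j<N$, and $\sigma_N=1-N$. Then colour $j$ occurs in this fibre exactly
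$$L\big(1/N+\sigma_jF'(x)\big)+\sigma_j\bar L\,F''(x) \tag{4}$$
times.

**Colouring a larger template.** Let $B=\prod_{p\in\mathcal P}B_p$, where $B_p=\mathbb F_{q_p}^{\,s}$ and $s$ is large. Number the elements of each $B_p$ by consecutive integers, so that $B$ becomes an $r$-dimensional box. By Lemma 10, tile it by cubes of side at least $L_0$.

Suppose that $y\in B$ has integer coordinates $(t_p)$ and lies in a cube of side $L$. Give $(x,y)$ the colour of $(x,\sum_pt_p\bmod L)\in G\times\mathbb Z_L$. This partitions the template $G\times B$ into colour classes $D_1,\dots,D_N$. Put
$$\Xi=\bigcup_j\operatorname{spec}(1_{D_j}-1/N)\subseteq G\times B .$$

**Lemma 11.** *Every $(\xi,\eta)\in\Xi$ satisfies at least one of the following:*

* *(A) $\eta=0$ and $\xi\in\operatorname{spec}F'$;*
* *(B) $\xi\in\operatorname{spec}F''$;*
* *(C) $\eta_p\ne0$ for every $p\in\mathcal P$.*

*Proof.* Put $g_j(x,y)=1_{D_j}(x,y)-1/N-\sigma_jF'(x)$. It is enough to show that every $(\xi,\eta)\in\operatorname{spec}g_j$ satisfies (B) or (C).

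Consider a line of $B$ on which only $y_p$ varies. If it meets a cube of side $L$, it does so in $L$ points, and on these points the coordinate sum runs through $\mathbb Z_L$. By (4),
$$\sum_{y_p\in B_p}g_j(x,y)=\sigma_jF''(x)\sum\bar L,$$
where the last sum is over the cubes met by the line. That sum does not depend on $x$.

So if $\eta_p=0$, the Fourier coefficient of $g_j$ at $(\xi,\eta)$ is a multiple of the Fourier coefficient of $F''$ at $\xi$. ∎

## 6. Proof of Theorem 1

**A nonnegative choice of columns.** Let $b$ be uniform in $B$ and independent of $h$. For any $(\xi,\eta)$,
$$\Pr\big(\langle(\xi,\eta),(h,b)\rangle=0\big)=\Big(\prod_{p:\,\eta_p\ne0}\frac1{q_p}\Big)\Pr\big(\langle\xi,h\rangle_p=0\text{ for all }p\text{ with }\eta_p=0\big).$$
By (T2), this equals $1/q$ in each of the cases (A), (B) and (C).

Multiply the law of $(h,b)$ by a common denominator $n_1$. This gives a function $m_1:G\times B\to\mathbb Z_{\ge0}$ with total $n_1$ and
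$$W_{m_1}=d_1:=n_1(q-1)/q\quad\text{on }\Xi .$$
By (T4), $m_1$ is positive on
$$\mathcal H=\Big(\{0\}\cup\{e_i:i\in\textstyle\bigcup_pI_p\}\Big)\times B .$$
Lemma 7 already gives a partition of degree $d_1$. To obtain the other degrees we perturb $m_1$. Put $w=\prod_pw_p$.

**Lemma 12.** *There is an integer-valued function $m_0$, supported on $\mathcal H$, with $W_{m_0}=w$ on $\Xi$.*

*Proof.* Let $\mathcal L$ be the additive group of all functions $W_m$ with $m$ integer-valued and supported on $\mathcal H$. Fix $\ell\in\mathcal P$ and put $Q=q_\ell$. Define functions of $(\xi,\eta)$ by
$$\alpha=[\eta_\ell\ne0],\qquad\beta_i=[\xi_i\ne0]\quad\big(i\in\textstyle\bigcup_pI_p\big).$$
Regard $B_\ell$ as a submodule of $B$. Let $\Pi\subset B_\ell$ contain one nonzero vector from each one-dimensional subspace. The following sets of columns give the following members of $\mathcal L$.

| Columns | Function |
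|---|---|
| $(e_i,0)$ | $\beta_i$ |
| $(0,b)$ for $b\in\Pi$ | $Q^{s-1}\alpha$ |
| $(e_i,b)$ for $b\in\Pi$, when $p(i)\ne\ell$ | $\lvert\Pi\rvert\beta_i+Q^{s-1}\alpha(1-\beta_i)$ |
| $(e_i,b)$ for $b\in B_\ell$, when $p(i)=\ell$ | $Q^s\beta_i(1-\alpha)+(Q-1)Q^{s-1}\alpha$ |

It follows that $Q^s\alpha$ and all the functions $Q^s(1-\alpha)\beta_i$ lie in $\mathcal L$. Hence $\mathcal L$ contains
$$Q^sw\Big(\alpha+(1-\alpha)\sum_p\frac1{w_p}\sum_{i\in I_p}\beta_i\Big).$$
This function equals $Q^sw$ on $\Xi$. That is clear where $\alpha=1$. Where $\alpha=0$, we are in case (A) or (B), and (T3) applies.

Do this for two different primes $\ell$ and $\ell'$. The numbers $q_\ell^s$ and $q_{\ell'}^s$ are coprime, so some integer combination of the two functions equals $w$ on $\Xi$. ∎

**End of the proof.** For every large integer $t$, the function $m_0+tm_1$ is nonnegative, and $W_{m_0+tm_1}$ equals $d=w+td_1$ on $\Xi$. Delete all copies of the zero column, which does not change $W$. The number of remaining columns is
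$$n=t\,(n_1-m_1(0))+O(1).$$
Since $m_1(0)>0$ and $n_1(q-1)=qd_1$, we have $n(q-1)<qd$ for large $t$. By Lemma 7, $w+td_1\in\mathcal D$ for all large $t$. Therefore $\mathcal D$ is nonempty, and $\gcd\mathcal D$ divides $w=\prod_pw_p$.

This conclusion holds for every choice of the suitable pairs $(v_p,w_p)$. Each $w_p$ may be chosen, independently, as either of two consecutive multiples of $N_p/\gcd(N_p,q_p)$. The resulting $2^r$ products have greatest common divisor
$$\prod_p\frac{N_p}{\gcd(N_p,q_p)}=d_* .$$
So $\gcd\mathcal D$ divides $d_*$, and Lemma 6 completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 5

Let $f$ be the indicator of a perfect 2-error-correcting code $C$ in $H(n,q)$, with $n\ge3$. Let $V$ be the size of a ball of radius 2, so that $V\mid q^n$. Put $k=n(q-1)$, and let $A$ and $A_2$ be the distance-1 and distance-2 matrices.

**The classical relations.** We have $A^2=kI+(q-2)A+2A_2$ and $(I+A+A_2)f=1$. So the polynomial
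$$\Lambda(X)=X^2-(q-4)X-(k-2)$$
satisfies $\Lambda(k)=2V$ and $\Lambda(A)(f-1/V)=0$.

Let $y_1$ and $y_2$ be words at distances 1 and 2 from $C$. Then
$$f(y_1)=f(y_2)=0,\qquad(Af)(y_1)=1,\qquad(Af)(y_2)=0. \tag{5}$$
Thus $f-1/V$ is not an eigenvector. Hence the zeros of $\Lambda$ are two eigenvalues $\lambda_{x_1}$ and $\lambda_{x_2}$ with $1\le x_1<x_2$. This is Lloyd's theorem [12], and $x_1,x_2$ are the zeros of the Lloyd polynomial.

Put $\delta=x_2-x_1$. The value $\Lambda(k)$, the discriminant of $\Lambda$ and the sum of its zeros give the known relations (see [2])
$$q^2x_1x_2=2V,\qquad q^2(\delta^2-1)=4(n-2)(q-1),\qquad4x_1+2\delta=q\delta^2-(q-6). \tag{6}$$
In particular, $x_1x_2\mid2q^n$, $\delta>1$ and $q-1\mid\delta^2-1$. Hence $\delta^2\ge q$.

**The new condition.** Write $f=1/V+f_1+f_2$ with $f_i\in U_{x_i}$. Then $(A-\lambda_{x_2}I)f$ equals $q\delta f_1$ plus a constant. By (5),
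$$f_1(y_1)-f_1(y_2)=\frac1{q\delta}.$$
The orthogonal projection onto $U_{x_1}$ is a sum of tensor products of the $q\times q$ matrices $J/q$ and $I-J/q$, where $J$ is the all-one matrix. So $q^nf_1$ is integer-valued, and therefore
$$\delta\mid q^{n-1}. \tag{7}$$
This proves the first assertion. It is a nonlinear analogue of Delsarte's theorem [6] on the difference of the weights of a projective two-weight code.

**Two primes.** Suppose now that $q$ has exactly two prime divisors. Then $q\ge6$ and $\delta\ge3$. By (6), $4x_1\ge6\delta^2-2\delta$, so $x_1>2\delta$.

Let $g=\gcd(x_1,x_2)$. The integers $x_1/g$, $x_2/g$ and $\delta/g$ are pairwise coprime. The first two exceed 2 and divide $2q^n$. So they are divisible by prime divisors $p_1$ and $p_2$ of $q$, respectively, and $p_1\ne p_2$. These are all the prime divisors of $q$, so (7) forces $\delta/g=1$.

We can therefore write $x_1=a\delta$ and $x_2=(a+1)\delta$. By (6), the number $t=(q-6)/\delta$ is an integer, and
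$$4a=q\delta-(t+2),\qquad4(a+1)=q\delta-(t-2). \tag{8}$$
Since $\delta\ge3$, this gives $a\ge2q/3$.

Write $q=Q_1Q_2$, where $Q_i$ is a power of $p_i$. There are two cases.

* If $q$ is even, then $a$ is a power of $p_1$, and $a\ge q/2\ge Q_1$.
* If $q$ is odd, then $a$ or $a/2$ is a power of $p_1$, and $a/2\ge q/3\ge Q_1$.

In both cases $Q_1\mid a$. In the same way, $Q_2\mid a+1$. By (8), $q$ divides $t^2-4$.

But $0\le t<\sqrt q$, because $\delta^2\ge q$. Since $q\ge6$, it follows that $t=2$, and so $q=2\delta+6$.

Now $q-1=2\delta+5$ divides $4(\delta^2-1)-(4\delta^2-25)=21$. Hence $\delta=8$, $q=22$ and $a=43$. This contradicts $a\mid2q^n$, and proves Theorem 5. ∎

## 8. What remains open

Some lower bound on $d$ is necessary in Theorem 1. For example, a $(b,1)$-colouring requires $q-1\mid b$ [4]. So no $H(n,6)$ has an $(11,1)$-colouring, although (1) holds.

The threshold $d_0$ given by our proof is effective, but it grows very quickly with $N$. Ordinary 1-perfect codes correspond to the extreme case $N=qd$, so Theorem 1 does not decide whether they exist over non-prime-power alphabets.

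For perfect 2-error-correcting codes, the remaining alphabets have at least three prime divisors. For these, (6) and (7) show that every prime factor of the three terms in $x_1+\delta=x_2$ divides $2q$.
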